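# Exact Results for the Charge Form Factors of $\pi$ and $K$ Mesons in Modified Impulse Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract**

The pion and kaon charge form factors in the modified impulse approximation of instant-form dynamics are analysed for a general wave function and unequal quark masses. Both mean square radii are reduced to single integrals. At all $Q^2$ the pion form factor equals a spinless light-front overlap. For massless quarks it becomes the AdS/QCD formula and can be inverted. If the quark mass $M$ runs, $Q^2F$ tends to an explicit function of $\lim QM(Q)$, and for a positive wave function the $Q^{-2}$ law holds if and only if $QM(Q)$ is bounded.

At fixed masses the leading large-$Q^2$ terms are found for Gaussian, power-law and linear-confinement wave functions. Among finite oscillator or Gaussian expansions of any length, the form factor determines the wave function up to sign. The limit of $F_{K^0}/F_{K^+}$ separates wave-function tails without any use of the kaon radius.

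---

The Jefferson Laboratory program on pion and kaon form factors keeps open the question of what these quantities can tell us about the quark wave function. Balandina, Krutov and Troitsky [1] studied it in the instant form of relativistic Hamiltonian dynamics, using the modified impulse approximation (MIA). They evaluated the form factors numerically for four wave functions fitted to the mean square radius (MSR). They concluded that large $Q^2$ separates the pion models, and that for the kaon a better MSR is needed first.

Later calculations found only a weak dependence on the wave function once the decay constant was also fixed [2, 3]. Krutov and Troitsky [4] obtained $F_\pi\sim Q^{-2}$ for $Q^2\to\infty$ and quark mass $M\to0$. The approach to this law with a running mass was studied numerically in [5]. The most recent analysis [6] gives two terms of the large-$Q$ expansion for equal masses and a Gaussian wave function, and extracts the massless coefficient from them.

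Two obstacles have restricted such results to particular models or limits. The kernel of the MIA contains two complicated Wigner angles, and the limits $Q\to\infty$ and $M\to0$ do not commute.

In this Letter we put the kernel in algebraic form and bound it uniformly in the masses. This allows us to treat whole classes of wave functions, for the kaon as well as the pion.

Several ingredients are known. The equivalence of double dispersion integrals and light-front overlaps is reviewed by Melikhov [7]. As we recall it, Desplanques and Dong [8] observed that the MIA kernel differs from the dispersion kernel by a factor $(s+s'+Q^2)/2\sqrt{ss'}$. The holographic mapping is due to Brodsky and de Téramond [9], and Radyushkin [10] related it to the spectral density of scalar quarks. Logarithms in overlaps of power-law wave functions appear in [11]. To our knowledge the identification of the MIA with the holographic formula is new, as are the radius formula, the scaling function, the unequal-mass asymptotics and the uniqueness result below.

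Let $m_1$ be the mass of the struck quark and $m_2$ that of the spectator. For $s,s'\ge(m_1+m_2)^2$ we write

$$\rho=m_1/m_2,\quad \delta=m_1-m_2,\quad \eta=m_1^2-m_2^2,\quad T=4m_1^2+Q^2,$$

$$\Sigma=s+s'+Q^2,\quad \lambda=\Sigma^2-4ss',\quad \sigma=s-\delta^2,\quad 4k^2=s-2m_1^2-2m_2^2+\eta^2/s .$$

A prime always refers to $s'$. The wave function $u(k)$ is real and bounded, with $\int u^2k^2dk=1$ and $u=O(k^{-\gamma})$ for some $\gamma>5/2$. In this notation the contribution of the struck quark derived in [1] is

$$F_1(Q^2)=\iint d\sqrt s\,d\sqrt{s'}\,\varphi\,g\,\varphi',\qquad \varphi=s^{1/4}(1-\eta^2/s^2)^{1/2}k\,u(k),\tag{1}$$

$$g=\frac{\theta\,Q^2\Sigma}{4kk'\lambda^{3/2}\sqrt T}\Big[m_1G_E(\Sigma+2\eta)\cos\omega+G_M\,\xi\sin\omega\Big].\tag{2}$$

Here $G_E$ and $G_M$ are the Sachs form factors of the quark. With $w=\sqrt s+\sqrt{s'}$ and $\alpha=w+2m_1$,

$$\xi^2=Tss'-m_1^2\Sigma^2+\eta Q^2(\Sigma+\eta),\qquad \omega=\arctan\frac{\xi}{D_1}+\arctan\frac{\alpha\xi}{D_2},$$

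$$D_1=m_2(w^2+Q^2)+w(\sqrt{ss'}-\eta),\qquad D_2=m_1\alpha\Sigma+T\sqrt{ss'}+\eta(2m_1w-Q^2).$$

The step function $\theta$ restricts $s'$ to the interval between

$$s_\mp=s-Q^2+\frac{Q^2(s+\eta)\mp2kQ\sqrt{sT}}{2m_1^2}.\tag{3}$$

Let us eliminate the angles. Put

$$D=m_1(\sigma+\sigma')+m_2Q^2,\qquad N=\tfrac12\big[\sigma(s'+\eta)+\sigma'(s+\eta)\big]+m_2\delta\,Q^2 .$$

Expanding both sides verifies four polynomial identities:

$$D^2+\xi^2=T\sigma\sigma',\qquad m_1(\Sigma+2\eta)D+\xi^2=TN,\tag{4}$$

$$D_1-D=\alpha(\sqrt s-\delta)(\sqrt{s'}-\delta),\qquad D_2-\alpha D=T(\sqrt s+\delta)(\sqrt{s'}+\delta).\tag{5}$$

The first identity of (4), together with (5), gives

$$(D+i\xi)(D_1-i\xi)=(\sqrt s-\delta)(\sqrt{s'}-\delta)(D_2+i\alpha\xi).$$

Since $D$, $D_1$ and $D_2$ are positive, it follows that $e^{i\omega}=(D+i\xi)/\sqrt{T\sigma\sigma'}$. The bracket in (2) therefore equals

$$\frac{G_E\,m_1(\Sigma+2\eta)D+G_M\,\xi^2}{\sqrt{T\sigma\sigma'}}.$$

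From now on $F_1$ denotes the result for $G_E=G_M=1$. The coefficients of $G_E$ and $G_M$ are nonnegative, so for $u\ge0$ the general result lies between $G_EF_1$ and $G_MF_1$. For pointlike quarks with $M_u=M_d$,

$$F_\pi=F_1,\qquad F_{K^+}=\tfrac13(2F_u+F_s),\qquad F_{K^0}=\tfrac13(F_s-F_u),$$

where the index names the struck quark. The second identity of (4) now gives

$$F_1=\iint ds\,ds'\,h(s)h(s')\,\Delta\,R,\qquad h=\frac{\varphi}{4k},\quad \Delta=\frac{\theta\,Q^2\Sigma}{\lambda^{3/2}},\quad R=\frac{N}{\sqrt{ss'\sigma\sigma'}}.\tag{6}$$

For equal masses $N=ss'$, and hence $R=1$.

The domain of integration is simplest in terms of rapidities. Define $\chi,\zeta\ge0$, $X$ and $\mu$ by

$$s=m_1^2+m_2^2+2m_1m_2\cosh\chi,\qquad Q=2m_1\sinh(\zeta/2),$$

$$X=m_1m_2e^{\chi},\qquad \mu=m_1m_2e^{\zeta/2}=\tfrac12m_2\big(Q+\sqrt T\big).$$

The limits (3) correspond to $\chi'=|\chi\mp\zeta|$. The domain is therefore

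$$XX'\ge\mu^2,\qquad |\chi-\chi'|\le\zeta .\tag{7}$$

On this domain

$$\Big(1+\frac{s+s'}{Q^2}\Big)^{-2}\le Q^2\Delta\le1,\qquad \frac{m_1m_2Q^2}{ss'}\le R\le\frac{(1+\rho)^2}{2\rho}+|\rho-1| .\tag{8}$$

The bounds on $\Delta$ follow from $Q^4+2Q^2(s+s')\le\lambda\le\Sigma^2$. The lower bound on $R$ follows from (4), because $D\ge m_2T$ and $\Sigma+2\eta\ge Q^2$. For the upper bound we use

$$s+\eta\le2s,\qquad \frac{4\rho\,s}{(1+\rho)^2}\le\sigma\le s,\qquad m_2^2Q^2\le\mu^2\le XX'\le\sigma\sigma'.$$

The last chain also shows that, when the squared masses are negligible against $X$ and $X'$,

$$R=1+(\rho-1)\frac{m_2^2Q^2}{XX'}+o(1).\tag{9}$$

Finally, for bounded masses with fixed $\rho$,

$$|h|\,ds=2s^{1/4}(1-\eta^2/s^2)^{-1/2}|u|\,k\,dk\le C(1+k)^{3/2}|u|\,dk,\tag{10}$$

which is integrable. The estimates (8) and (10) supply the majorants for the large-$Q$ and small-mass limits below.

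We shall illustrate the general results on the wave functions of [1]:

1. The Gaussian, $u=2\pi^{-1/4}b^{-3/2}\exp(-k^2/2b^2)$.

2. The power law, $u=\mathcal N(1+k^2/b^2)^{-n}$, with $n=2,3$.

3. The linear-confinement model, $u(r)=\mathcal N\exp(-c_1r^{3/2}-c_2r)$.

In the third case the third derivative of $ru(r)$ is integrable. Three integrations by parts in the Fourier integral then give $u(k)\sim2\sqrt{2/\pi}\,\mathcal Nc_2\,k^{-4}$.

Let us begin with the MSR, which fixes the parameters of these models. Put $k=m_1\sinh a$, $v=\tanh a$ and $E=m_1\cosh a=(s+\eta)/2\sqrt s$. Substitute $s'=s-Q^2+2Q\sqrt s\sinh\tau$. Then $\lambda=4sQ^2\cosh^2\tau$, the interval (3) becomes $|\tau-\zeta/2|\le a$, and

$$\Delta\,ds'=\Big(1+\frac{Q\sinh\tau}{\sqrt s}\Big)\frac{d\tau}{2\cosh^2\tau},\qquad N=\sigma(s+\eta)+(\sigma+s+\eta)\,Q\sqrt s\,\sinh\tau-sQ^2 .\tag{11}$$

This form is regular at $Q=0$. To the order needed, the integrals of $1$, $\sinh\tau$ and $\sinh^2\tau$ against $d\tau/2\cosh^2\tau$ are $v(1-Q^2/4E^2)$, $vQ/2E$ and $a-v$. Hence

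$$I\equiv\int ds'\,\Delta N=\sigma(s+\eta)v+Q^2\big[\sigma v+(\sigma+s+\eta)(a-v)\big]+O(Q^4).$$

With $\psi=h/\sqrt{s\sigma}$, the symmetry of the kernel gives

$$F_1=\int ds\,\psi^2I-\frac12\iint ds\,ds'\,\Delta N\,[\psi(s)-\psi(s')]^2 .$$

At $Q=0$ this is $\int u^2k^2dk=1$.

Suppose that $u$ is continuously differentiable in $k^2$ and that $du/dk=O(k^{-\gamma-1})$. For small $Q$, Eq. (11) gives $I-I|_{Q=0}=O(Q^2s^2)$ and $s'-s=O(Qs)$. The $s$-integrand of $(F_1-1)/Q^2$ is then bounded by $Cs^{1/2-\gamma}$, so we may pass to the limit. For $\langle r^2\rangle_1=-6\,dF_1/dQ^2|_{Q=0}$ we obtain

$$\langle r^2\rangle_1=6\int ds\,\Big\{2s\sigma(s+\eta)(a-v)\Big(\frac{d\psi}{ds}\Big)^2-\big[\sigma v+(\sigma+s+\eta)(a-v)\big]\psi^2\Big\}.\tag{12}$$

The kaon radii are the charge-weighted sums of two such terms. For equal masses $\psi=h/s$ and $d(a-v)/ds=v/2s$. One integration by parts then cancels all terms without derivatives:

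$$\langle r^2\rangle_\pi=12\int_{4M^2}^\infty ds\;s\,(\operatorname{artanh}v-v)\Big(\frac{dh}{ds}\Big)^2,\qquad v=\sqrt{1-4M^2/s}.\tag{13}$$

Let us turn to the pion form factor at arbitrary $Q^2$. For $0<x<1$ put $M_x^2=M^2/[x(1-x)]$, and let $\mathbf q_x$ be a plane vector of length $q_x=Q\sqrt{(1-x)/x}$. We claim that

$$F_\pi=\frac1\pi\int_0^1dx\int d^2p\;h(\mathbf p^2+M_x^2)\,h\big((\mathbf p+\mathbf q_x)^2+M_x^2\big).\tag{14}$$

Take the two arguments of $h$ as variables $s,s'$. Counting both signs of the angle between $\mathbf p$ and $\mathbf q_x$, we have $d^2p=x\,ds\,ds'/\sqrt P$ on the set $P>0$, where

$$P(x)=4x^2(\mathbf p\times\mathbf q_x)^2=-\lambda x^2+2Q^2\Sigma\,x-Q^2T .$$

The discriminant of $P$ is $16Q^2\xi^2$, and $\xi^2=M^2(s'-s_-)(s_+-s')$. Real roots therefore exist exactly where $\theta=1$. They lie in $[0,1]$, because $P(0)<0$, $P(1)\le0$, and their midpoint $x_0=Q^2\Sigma/\lambda$ lies in $(0,1)$. Thus

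$$\frac1\pi\int_{P>0}\frac{x\,dx}{\sqrt P}=\frac{\theta\,x_0}{\sqrt\lambda}=\Delta ,$$

which proves (14).

With $\mathbf k_\perp=\sqrt{x(1-x)}\,\mathbf p$, Eq. (14) is the Drell–Yan overlap of two *spinless* constituents with wave function proportional to $h(s)/\sqrt{x(1-x)}$. Parseval's theorem turns it into

$$F_\pi=\int_0^1dx\int_0^\infty z\,dz\,\Phi_x(z)^2J_0(zq_x),\qquad \Phi_x(z)=\frac1{\sqrt2}\int_0^\infty dt\,h(t+M_x^2)\,J_0(z\sqrt t).$$

In particular $|F_\pi|\le1$ for every wave function.

By (8) and (10) we may let $M\to0$ in (6). Then $h$ becomes $h_0(s)=\frac14s^{1/4}u(\sqrt s/2)$, and the proof of (14) still applies, with $\xi^2=Q^2ss'$. Now $\Phi_x=\Phi$ does not depend on $x$. Using $\int_0^1dx\,J_0(zq_x)=QzK_1(Qz)$ [9], we find

$$F_\pi(Q^2)\big|_{M=0}=\int_0^\infty z\,dz\;\Phi(z)^2\,Qz\,K_1(Qz).\tag{15}$$

*For massless quarks the MIA coincides with the AdS/QCD formula of [9], for every wave function and at every $Q^2$.*

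The relation (15) can be inverted. For $0<\operatorname{Re}\nu<2$ the Mellin transform of $K_1$ gives

$$\int_0^\infty dz\,z^{1-\nu}\Phi^2=\frac{2^{1-\nu}}{\Gamma(\nu/2)\,\Gamma(1+\nu/2)}\int_0^\infty dQ\,Q^{\nu-1}F_\pi(Q^2).\tag{16}$$

The integrals converge because $\Phi$ is bounded and $\int z\Phi^2dz=1$. So $F_\pi$ determines $\Phi^2$. If $\Phi$ has constant sign or is analytic for $z>0$, the inverse Hankel transform then gives $u$ up to sign.

Let us now consider large $Q^2$ for both mesons, first allowing the masses to depend on $Q$ as in [5]. We keep $u$ and $\rho$ fixed, assume the masses bounded, and suppose that $m_2Q\to\mu_0\in[0,\infty]$.

Write (6) as an integral over $k$ and $k'$. By (8) and (10), the integrand of $Q^2F_1$ has an integrable majorant independent of $Q$. If $\mu_0=\infty$, every fixed point $(k,k')$ eventually leaves the domain (7). If $\mu_0<\infty$, the masses tend to zero, so that $X\to4k^2$, $\mu\to\mu_0$ and $\zeta\to\infty$. Inside the domain $Q^2\Delta\to1$, and (9) applies. Dominated convergence gives, in both cases,

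$$\lim Q^2F_1=S(\mu_0)=\iint_{ss'>\mu_0^2}ds\,ds'\,h_0(s)h_0(s')\Big[1+(\rho-1)\frac{\mu_0^2}{ss'}\Big].\tag{17}$$

The end values are

$$S(0)=8\Big(\int_0^\infty k^{3/2}u\,dk\Big)^2,\qquad S(\infty)=0.\tag{18}$$

For $u>0$ the function $S$ is positive at every finite $\mu_0$, and for $\rho=1$ it is strictly decreasing. Applying (17) along subsequences, we reach the following criterion.

*For a positive wave function, $Q^2F_\pi$ and $Q^2F_{K^+}$ stay between positive constants at large $Q$ if and only if $QM(Q)$ is bounded. The pion coefficient takes its massless value $S(0)$ if and only if $QM(Q)\to0$.*

The condition $M\to0$ alone is therefore not sufficient. A mass that falls logarithmically gives $Q^2F\to0$.

For the Gaussian, the substitution $s,s'=4b^2te^{\pm\beta}$ and integration over $\beta$ give

$$S=\frac{32b^2}{\sqrt\pi}\int_y^\infty dt\;t^{3/2}K_0(t)\Big[1+(\rho-1)\frac{y^2}{t^2}\Big],\qquad y=\frac{\mu_0}{4b^2}.\tag{19}$$

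For $\rho=1$ and large $y$ this is $\sqrt2\,b^2e^{-y}[16y+14+O(1/y)]$, in agreement with Eq. (15) of [6]. The massless coefficient $14\sqrt2\,b^2\approx19.8\,b^2$ quoted there comes from using these two terms at $y=0$. The exact value is $32\sqrt{2/\pi}\,\Gamma(5/4)^2b^2\approx21.0\,b^2$. We recall this end value from earlier work of Krutov and Troitsky and claim no priority for it.

For the power law, $S(0)=2\mathcal N^2b^5B(\frac54,n-\frac54)^2$. Equation (24) of the preprint of [4] has $\Gamma(5/4)n^{-5/4}$ in place of one beta function. At $n=2$ it is too small by the factor $2^{5/4}\Gamma(3/4)\approx2.9$.

Measurements of the MSR and the decay constant do not fix $S(0)$. To see this, add to $u$ the term $\Lambda^{-5/2}f(k/\Lambda)$, with $f$ smooth and compactly supported in $(0,\infty)$. The integral in (18) changes by an amount independent of $\Lambda$. The changes in the norm, in (13) and in $f_\pi\propto\int k^2u\,(k^2+M^2)^{-3/4}dk$ all vanish as $\Lambda\to\infty$. The agreement with the QCD coefficient reported in [5] for one model is thus not a general property of the MIA.

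From here on the masses are fixed and nonzero, as in [1]. Put $\hat h(X)=h\,ds/dX$.

Suppose first that $u\sim C_\infty k^{-2n}$ with $n>5/4$. Then $\hat h\sim AX^{-p}$ with $p=n-\frac14$ and $A=4^{n-1}C_\infty$, and $X^p\hat h$ is bounded. Use the variables $t=XX'/\mu^2\ge1$ and $\beta=\chi/\zeta$. Then

$$dX\,dX'=\mu^2\zeta\,dt\,d\beta,\qquad \chi'=(1-\beta)\zeta+\ln t .$$

For $\zeta\ge1$, the integrand of $Q^2F_1/(\zeta\mu^{2-2p})$ is bounded by $Ct^{-p}$ on $0\le\beta\le1+\ln t$ and vanishes elsewhere. At fixed $t$ and $\beta>1$ it is eventually zero. At fixed $t$ and $0<\beta<1$, the point eventually lies in (7), while $X$ and $X'$ tend to infinity and remain $o(Q^2)$. By (8) and (9) the integrand then tends to $A^2t^{-p}[1+(\rho-1)/t]$. Therefore

$$F_1\sim\frac{1+(p-1)\rho}{p(p-1)}\;\frac{A^2\,\ln(Q^2/m_1^2)}{m_2^{2p-2}\,Q^{2p}}.\tag{20}$$

The power law with $n=3$ gives $Q^{-11/2}\ln Q$. The power law with $n=2$ and the linear-confinement model both give $Q^{-7/2}\ln Q$.

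For the Gaussian, $4k^2=X-m_1^2-m_2^2+O(1/X)$. Hence

$$\hat h\sim AX^{1/4}e^{-X/8b^2},\qquad A^2=\frac{e^{(m_1^2+m_2^2)/4b^2}}{4\sqrt\pi\,b^3},$$

and the ratio of $\hat h$ to this expression is bounded. Put $X,X'=(\mu+t)e^{\pm\beta/\sqrt\mu}$ with $t\ge0$, so that $dX\,dX'=2(\mu+t)\,dt\,d\beta/\sqrt\mu$. The quantity $X+X'-2\mu$ is at least $2t+\beta^2$ and tends to that value. Also $Q^2\Delta\to1$ and $R\to\rho$. Dominated convergence gives

$$Q^2F_1\sim2A^2\rho\mu\,e^{-\mu/4b^2}\int_0^\infty dt\int_{-\infty}^\infty d\beta\;e^{-(2t+\beta^2)/8b^2}.$$

Since $\mu=m_2Q+O(1/Q)$, this is

$$F_1\sim4\sqrt2\,\frac{m_1}{Q}\exp\frac{m_1^2+m_2^2-m_2Q}{4b^2}.\tag{21}$$

For equal masses (21) is the leading term of [6].

Let us show that the form factor separates far more than these few models. We say that an eventually positive wave function has a *rapid tail* if $Y(X)=\int_X^\infty\hat h$ satisfies $Y(cX)/Y(X)\to0$ for every $c>1$. By l'Hôpital's rule this holds whenever $u\sim Ck^j\exp(-\kappa k^\nu)$ with $C,\kappa,\nu>0$.

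Let $u_1$ have a rapid tail. Suppose that $u_1\ge|u_2|$ for $X\ge X_0\ge m_1m_2$, with strict inequality on a set of positive measure. The difference of the two form factors is

$$F_1[u_1]-F_1[u_2]=\iint dX\,dX'\,(\hat h_1\hat h_1'-\hat h_2\hat h_2')\,\Delta R .$$

If one variable is below $X_0$, then by (7) the other exceeds $\mu^2/X_0$. By (8), for large $Q$ this part is at most $CQ^{-2}Y(\mu^2/X_0)$ in absolute value, where $Y$ refers to $u_1$.

In the rest of the domain the integrand is at least $(\hat h_1-|\hat h_2|)\hat h_1'\Delta R\ge0$. Choose $X_0<X_1<X_2$ such that $\hat h_1-|\hat h_2|$ has a positive integral over $[X_1,X_2]$. For large $Q$ the rectangle

$$X_1\le X\le X_2,\qquad \mu^2/X_1\le X'\le\mu^2/X_0$$

lies in (7), because there $1\le X'/X\le\mu^2/(m_1m_2)^2=e^\zeta$. On the rectangle $s$ is bounded and $s'=O(Q^2)$, so (8) bounds $Q^2\Delta R$ below by a positive constant. Thus, for some $c>0$,

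$$Q^2\big(F_1[u_1]-F_1[u_2]\big)\ge c\,\big[Y(\mu^2/X_1)-Y(\mu^2/X_0)\big]-C\,Y(\mu^2/X_0).\tag{22}$$

The tail is rapid, so the right side is positive for large $Q$. The argument applies to either quark. *The wave function $u_1$ therefore gives strictly larger $F_\pi$ and $F_{K^+}$ than $u_2$ at all sufficiently large $Q^2$.* This is true even when $u_2/u_1\to1$.

Now let $u_1$ and $u_2$ be any finite sums of Gaussians multiplied by polynomials in $k^2$. Such sums include all finite oscillator expansions and are dense among wave functions. Unless $u_1=\pm u_2$, each of $u_1+u_2$ and $u_1-u_2$ has a fixed nonzero sign at large $k$. After relabelling and a change of sign, (22) applies.

These form factors are also analytic in $Q>0$. Indeed, at fixed $s$ and $\tau-\zeta/2$ in (11), a small complex change of $Q$ changes $s'$ by a uniformly small relative amount. Under such changes $\psi(s')$ remains analytic and bounded, while $\psi(s)$ ensures convergence. It follows that *within this class, at given quark masses, $F_\pi$ or $F_{K^+}$ on any interval of $Q^2$ determines the wave function up to sign.*

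Finally, let us return to the difficulty found in [1] for the kaon. The poorly known MSR enters (20) only through $A$, which is common to both quarks. Put $\varrho=M_s/M_u>1$. For a power-law tail, Eq. (20) gives

$$\lim_{Q^2\to\infty}\frac{F_{K^0}}{F_{K^+}}=\frac{1-L}{1+2L},\qquad L=\lim\frac{F_u}{F_s}=\varrho^{1-2p}\,\frac{\varrho+p-1}{1+(p-1)\varrho}.\tag{23}$$

For the Gaussian, (21) gives $L=0$ at every $b$. With $\varrho=1.4$, as in [1], the limits are:

| Wave function | $\lim F_{K^0}/F_{K^+}$ |
|---|---|
| power law with $n=2$, or linear confinement | 0.29 |
| power law with $n=3$ | 0.57 |
| Gaussian | 1 |

All these statements concern the MIA, and we have made no new fit to data. We give no rate of convergence in (20) and (23), so they are not predictions for a few GeV$^2$. The uniqueness results assume exact data. At nonzero masses and for power-law tails we have shown only that the form factor fixes $p$ and $A^2$. Full uniqueness in that case remains open.

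Our conclusions are as follows.

1. The pion and kaon radii in the MIA are the single integrals (12) and (13). The pion form factor is a spinless light-front overlap, and at zero quark mass it is the invertible holographic expression (15).

2. With running masses, the large-$Q^2$ limit is the scaling function (17). For positive wave functions the $Q^{-2}$ law holds exactly when $QM(Q)$ is bounded.

3. At fixed masses, the model dependence seen numerically in [1] is described asymptotically by (20) and (21). The form factor distinguishes any two finite oscillator or Gaussian expansions that differ by more than a sign.

4. For the kaon, the limit (23) distinguishes Gaussian from power-law tails, and the tail $n=2$ from $n=3$, independently of the MSR.

**References**

[1] E. V. Balandina, A. F. Krutov and V. E. Troitsky, J. Phys. G 22 (1996) 1585, hep-ph/9508248.

[2] A. F. Krutov and V. E. Troitsky, Eur. Phys. J. C 20 (2001) 71, hep-ph/9811318.

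[3] A. F. Krutov, S. V. Troitsky and V. E. Troitsky, arXiv:1610.06405.

[4] A. F. Krutov and V. E. Troitsky, Theor. Math. Phys. 116 (1998) 907; preprint hep-ph/9805312.

[5] S. V. Troitsky and V. E. Troitsky, Phys. Rev. D 88 (2013) 093005, arXiv:1310.1770.

[6] A. F. Krutov, E. V. Razueva and V. E. Troitsky, arXiv:2609.25840.

[7] D. Melikhov, *Dispersion approach to quark-binding effects in weak decays of heavy mesons*, hep-ph/0110087.

[8] B. Desplanques and Y. B. Dong, Eur. Phys. J. A 37 (2008) 33; 47 (2011) 13.

[9] S. J. Brodsky and G. F. de Téramond, Phys. Rev. Lett. 96 (2006) 201601, hep-ph/0602252; Phys. Rev. D 77 (2008) 056007, arXiv:0707.3859.

[10] A. V. Radyushkin, *Holographic wave functions, meromorphization and counting rules*, hep-ph/0605116.

[11] A. Mukherjee, I. V. Musatov, H. C. Pauli and A. V. Radyushkin, *Power-law wave functions and generalized parton distributions for pion*, hep-ph/0205315.
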